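\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\VD}{{\mathsf{V}_{\mathrm{D}}}}
\newcommand{\VN}{{\mathsf{V}_{\mathrm{N}}}}
\newcommand{\Q}{\mathcal{Q}_t(\G;\VD)}
\newcommand{\PD}{\mathcal{P}_{\VD}(\G)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

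\title[A short proof of the heat content formula]{A short proof of the heat content formula for compact quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bifulco and Mugnolo expressed the heat content of a compact metric graph, at every
positive time, as a sum over the paths joining its Dirichlet vertices. We give a short
and self-contained proof of their formula that does not use the heat kernel. We write
down the temperature itself by the method of images. One reflection identity then gives
continuity at the vertices when evaluated, the Kirchhoff condition when differentiated,
and the heat content formula when integrated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A metric graph $\G$ is a collection of intervals glued at their endpoints. Together with
a self-adjoint differential operator it is called a \emph{quantum graph}; see
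\cite{BK,Kur} for the general theory. We consider the Laplacian $\Delta$ with Dirichlet
conditions on a set $\VD$ of vertices, and with continuity and Kirchhoff conditions at
all other vertices. If the graph initially has temperature $1$, the heat left in it at
time $t$ is the \emph{heat content}
\[
\Q:=\int_\G \e^{t\Delta}\one \dd x,\qquad t>0 .
\]

For domains and manifolds, the small-time behaviour of this quantity detects the volume
and the size of the boundary \cite{BD,BG}. On metric graphs it has been used to
distinguish isospectral pairs \cite{CKM}, and Bifulco and T\"aufer \cite{BT} obtained a
random walk expansion for it in the equilateral case. The exact formula below, valid for
arbitrary edge lengths, is the main result of Bifulco and Mugnolo \cite[Theorem~A]{BM}.
Our purpose is to give it a simpler proof.

\begin{mainthm}[Bifulco--Mugnolo]\label{thm:A}
Let $\G$ be a compact finite metric graph of total length $|\G|$, and let $\VD$ be a
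nonempty set of vertices of degree one. Then for all $t>0$
\begin{equation}\label{eq:main}
\Q=|\G|-\frac{2\sqrt t}{\sqrt\pi}\,\#\VD
+4\sqrt t\sum_{p\in\PD}\alpha(p)\,H\Big(\frac{\ell(p)}{2\sqrt t}\Big),
\end{equation}
where $\PD$ is the set of nontrivial directed paths that start and end in $\VD$. The
series converges absolutely.
\end{mainthm}

Here $\ell(p)$ is the length of $p$, $\alpha(p)\in[-1,1]$ is its scattering coefficient
(Definition~\ref{def:alpha}), and $H(x)=\pi^{-1/2}\e^{-x^2}-x\erfc(x)$. In \cite{BM} the
formula is proved in the form \eqref{eq:main}, but stated with a factor $8$ and a sum
over undirected paths. The two forms agree when a path equal to its own reversal is
counted with weight $\frac12$, and this convention is necessary; see
Remark~\ref{rem:undirected} and Example~\ref{exa:interval}. The asymptotics of
\cite[Theorem~B]{BM} follow at once.

\begin{mainthm}[Bifulco--Mugnolo]\label{thm:B}
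Let $\ell_{\min}$ be the length of a shortest edge. Under the hypotheses of
Theorem~\ref{thm:A},
\[
\Q=|\G|-\frac{2\sqrt t}{\sqrt\pi}\,\#\VD
+\mathcal O\big(\sqrt t\,\e^{-\ell_{\min}^2/4t}\big)\qquad\text{as }t\to0^+ .
\]
\end{mainthm}

The only earlier proof of Theorem~\ref{thm:A} known to us is that of \cite{BM}. It
starts from the path expansion of the heat kernel due to Roth \cite{Roth} and to
Kostrykin, Potthoff and Schrader \cite{KPS}, and integrates it in both variables. This
produces four series over all paths of the graph, and three successive resummations
remove the paths that do not start and end in $\VD$.

We work instead with $w=\one-\e^{t\Delta}\one$. This function starts from $0$ and is
driven by the boundary value $1$ on $\VD$, so only paths issuing from $\VD$ ever appear.
It is a sum of complementary error functions, one for each such path, and a direct
check of this replaces the heat kernel expansion. The identity used in the check also
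computes $\int_\G w$. Apart from calculus, the argument needs only that $\Delta$ is
self-adjoint and nonpositive.

The method of images is classical. For an interval, our series for $w$ is the
error function solution for a slab \cite{CJ}. On graphs the method underlies
\cite{Roth,KPS} and the sum over trips of Abbott, Farhi and Gutmann \cite{AFG}.
Splitting a solution into incoming and outgoing parts is the scattering approach of
Kottos and Smilansky \cite{KS}. Closest to our construction is the solution of the
boundary-driven \emph{wave} equation \cite[Chapter~19]{Kur}, which Band and Sofer
\cite[Theorem~2.3]{BS} use to expand a Weyl--Titchmarsh function over paths. Finally,
the cancellation \eqref{eq:diff} below corresponds to the sum rule for scattering
coefficients in \cite[Section~3]{BM}, and its use in our last step parallels the last
of the resummations there. What is new here is the route to \eqref{eq:main}, in which
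one identity does all the work. No result of these papers is used in the proof.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:paths} we introduce
the path sums and prove the reflection identity. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:formula}, and Theorem~\ref{thm:B} in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The following hypothesis is in force throughout.

\begin{assum}\label{ass}
The metric graph $\G$ has finitely many edges, each of finite positive length, and no
isolated vertices. Loops and multiple edges are allowed. The vertex set is
$\VD\sqcup\VN$, where $\VD$ is nonempty and consists of vertices of degree one.
\end{assum}

Unlike \cite{BM}, we need not assume connectedness or exclude vertices of degree two.

Each edge, including each loop, has two orientations, called \emph{bonds}. Let
$\mathsf B$ be the set of bonds. A bond $c$ has a length $\ell_c$ and a reversal
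$\bar c$. For a vertex $v$, let $\Out(v)$ and $\In(v)$ be the sets of bonds starting
and ending at $v$. Both have $\deg(v)$ elements, and $c\mapsto\bar c$ is a bijection
between them.

We describe a real function $f$ on $\G$ by its restrictions
$f_c\colon[0,\ell_c]\to\mathbb R$ to the bonds, which satisfy
$f_{\bar c}(x)=f_c(\ell_c-x)$. The Laplacian acts by $(\Delta f)_c=f_c''$. Its domain
$D(\Delta)$ consists of the edgewise $H^2$ functions such that
\begin{itemize}
\item for $v\in\VD$, $f_c(0)=0$ for the bond $c\in\Out(v)$;
\item for $v\in\VN$, $f_c(0)$ is the same for all $c\in\Out(v)$, and
$\sum_{c\in\Out(v)}f_c'(0)=0$.
\end{itemize}
This operator is self-adjoint and nonpositive on $L^2(\G)$ \cite[Section~1.4]{BK}. By
the spectral theorem, $u(t)=\e^{t\Delta}\one$ belongs to $C^1((0,\infty);L^2(\G))$,
takes values in $D(\Delta)$, solves $\partial_tu=\Delta u$, and tends to $\one$ in
$L^2(\G)$ as $t\to0^+$. (The semigroup preserves positivity \cite{KMS}, so $\Q$ is also
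the norm $\|u(t)\|_{L^1(\G)}$, which is the definition adopted in \cite{BM}.)

\subsection{The half-line}
Recall that $\erfc(y)=\frac2{\sqrt\pi}\int_y^\infty\e^{-s^2}\dd s$, and that
$0<\erfc(y)\le\e^{-y^2}$ for $y\ge0$. The function
\[
E(t,x):=\erfc\Big(\frac{x}{2\sqrt t}\Big),\qquad t>0,\ x\ge0,
\]
satisfies $\partial_tE=\partial_x^2E$ and $E(t,0)=1$. Since $H'=-\erfc$ and $H$
vanishes at $+\infty$, we have $H(y)=\int_y^\infty\erfc(s)\dd s$. In particular, $H$ is
strictly decreasing, $0<H(y)\le\pi^{-1/2}\e^{-y^2}$ for $y\ge0$, and
\begin{equation}\label{eq:intE}
\int_0^\infty E(t,r+x)\dd x=2\sqrt t\,H\Big(\frac r{2\sqrt t}\Big)\quad(r\ge0),
\qquad H(0)=\frac1{\sqrt\pi}.
\end{equation}

\section{Directed paths and a reflection identity}\label{sec:paths}

We use the paths and coefficients of \cite[Section~3]{BM}.

\begin{definition}\label{def:alpha}
A (nontrivial directed) \emph{path} is a sequence $p=(c_1,\dots,c_n)$ of $n\ge1$ bonds,
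each of which starts where the previous one ends. Its \emph{length} and its
\emph{scattering coefficient} are
\[
\ell(p):=\sum_{j=1}^n\ell_{c_j},\qquad
\alpha(p):=\prod_{j=1}^{n-1}\beta(c_j,c_{j+1}),
\]
where the empty product is $1$ and, for $b\in\In(v)$ and $c\in\Out(v)$,
\[
\beta(b,c):=
\begin{cases}
\dfrac2{\deg(v)}-\delta_{b,\bar c}, & v\in\VN,\\[2mm]
-1, & v\in\VD.
\end{cases}
\]
\end{definition}

Note that $|\beta|\le1$, since $b\ne\bar c$ is possible only if $\deg(v)\ge2$. Hence
$|\alpha(p)|\le1$.

For a bond $c$, let $\mathcal P_c$ be the set of paths that start in $\VD$ and have $c$
as their last bond. Define
\begin{equation}\label{eq:A}
A_c(t,x):=\sum_{p\in\mathcal P_c}\alpha(p)\,E\big(t,\ell(p)-\ell_c+x\big),
\qquad t>0,\ x\ge0 .
\end{equation}
For $x\le\ell_c$, the number $\ell(p)-\ell_c+x$ is the distance travelled along $p$ up
to the point $x$ of its last bond. It is important that $A_c$ is also defined beyond
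the end of the bond, for $x>\ell_c$.

\begin{lemma}\label{lem:conv}
The series \eqref{eq:A} converges absolutely. It may be differentiated term by term,
and integrated term by term over $x\in[0,\infty)$. Its sum is smooth, satisfies
$\partial_tA_c=\partial_x^2A_c$, and tends to $0$ in $L^2(0,\infty)$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Put $N=\#\mathsf B$. At most $N^n$ paths have $n$ bonds, and for each of them
$\ell(p)-\ell_c\ge(n-1)\ell_{\min}$. For $t$ in a compact subset of $(0,\infty)$, the
function $E(t,s)$, or any given partial derivative of it, is bounded in modulus by
$C\e^{-\kappa s^2}$ for some $C,\kappa>0$. The corresponding series is therefore
majorised by
\[
C\,\e^{-\kappa x^2}\sum_{n\ge1}N^n\e^{-\kappa(n-1)^2\ell_{\min}^2}<\infty .
\]
This proves all assertions but the last. For $t\le1$ and $r,x\ge0$ we have
$E(t,r+x)\le\e^{-r^2/4}\e^{-x^2/4t}$. The same count then gives
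$|A_c(t,x)|\le C'\e^{-x^2/4t}$ with $C'$ independent of $t\le1$, and the last
assertion follows.
\end{proof}

From now on we often omit $t$ from the notation. For a vertex $v$, set
\begin{equation}\label{eq:I}
I_v(x):=\sum_{b\in\In(v)}A_b(\ell_b+x)
=\sum_{p\text{ from }\VD\text{ to }v}\alpha(p)\,E\big(\ell(p)+x\big).
\end{equation}

\begin{lemma}[Reflection identity]\label{lem:refl}
For every vertex $v$, every $c\in\Out(v)$ and every $x\ge0$,
\begin{equation}\label{eq:sum}
A_c(x)+A_{\bar c}(\ell_c+x)=
\begin{cases}
\dfrac2{\deg(v)}\,I_v(x), & v\in\VN,\\[2mm]
E(x), & v\in\VD.
\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{eq:diff}
\sum_{c\in\Out(v)}\big(A_c(x)-A_{\bar c}(\ell_c+x)\big)=
\begin{cases}
0, & v\in\VN,\\
E(x)-2I_v(x), & v\in\VD.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The one-bond path $(c)$ lies in $\mathcal P_c$ exactly when $v\in\VD$. Every other
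$p\in\mathcal P_c$ is obtained, in a unique way, by appending $c$ to a path
$q\in\mathcal P_b$ with $b\in\In(v)$. In that case $\alpha(p)=\alpha(q)\beta(b,c)$ and
$\ell(p)-\ell_c=\ell(q)$. Hence
\[
A_c(x)=\one_\VD(v)\,E(x)+\sum_{b\in\In(v)}\beta(b,c)\,A_b(\ell_b+x).
\]
Inserting the values of $\beta$, and recalling that $\In(v)=\{\bar c\}$ if $v\in\VD$,
gives \eqref{eq:sum}. To obtain \eqref{eq:diff}, sum \eqref{eq:sum} over the $\deg(v)$
bonds $c\in\Out(v)$ and subtract
$2\sum_{c\in\Out(v)}A_{\bar c}(\ell_c+x)=2I_v(x)$.
\end{proof}

\section{The heat content formula}\label{sec:formula}

We now prove Theorem~\ref{thm:A}. The first step is to identify the temperature.

\begin{proposition}\label{prop:temp}
For all $t>0$ we have $\e^{t\Delta}\one=\one-w(t)$, where
\[
w_c(t,x):=A_c(t,x)+A_{\bar c}(t,\ell_c-x),\qquad c\in\mathsf B,\ 0\le x\le\ell_c .
\]
\end{proposition}

\begin{proof}
Since $w_{\bar c}(x)=w_c(\ell_c-x)$, this defines a function $w(t)$ on $\G$. By
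Lemma~\ref{lem:conv} it is smooth and solves the heat equation on each closed edge, and
$w(t)\to0$ in $L^2(\G)$ as $t\to0^+$.

Let $v$ be a vertex and $c\in\Out(v)$. Then
\[
w_c(0)=A_c(0)+A_{\bar c}(\ell_c),\qquad w_c'(0)=A_c'(0)-A_{\bar c}'(\ell_c).
\]
Evaluating \eqref{eq:sum} at $x=0$ shows that $w_c(0)$ does not depend on
$c\in\Out(v)$, and that it equals $1$ if $v\in\VD$. Differentiating \eqref{eq:diff} at
$x=0$ shows that $\sum_{c\in\Out(v)}w_c'(0)=0$ if $v\in\VN$. Thus
$\one-w(t)\in D(\Delta)$.

It follows that $y(t):=\one-w(t)-\e^{t\Delta}\one$ belongs to
$C^1((0,\infty);L^2(\G))$, takes values in $D(\Delta)$, and solves
$\partial_ty=\Delta y$. Therefore
$\frac{\mathrm d}{\mathrm dt}\|y\|^2=2\langle\Delta y,y\rangle\le0$. As
$\|y(t)\|\to0$ for $t\to0^+$, we conclude that $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:temp}, and because each edge carries two bonds,
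\[
|\G|-\Q=\int_\G w\dd x=\sum_{c\in\mathsf B}\int_0^{\ell_c}A_c(x)\dd x
=\int_0^\infty\sum_{c\in\mathsf B}\big(A_c(x)-A_c(\ell_c+x)\big)\dd x .
\]
Replace $c$ by $\bar c$ in the subtracted terms, and group the bonds by their initial
vertex. The integrand becomes the sum over all $v$ of the left-hand side of
\eqref{eq:diff}. Using \eqref{eq:diff}, \eqref{eq:I} and \eqref{eq:intE} in turn, we
obtain
\begin{align*}
|\G|-\Q&=\sum_{v\in\VD}\int_0^\infty\big(E(x)-2I_v(x)\big)\dd x\\
&=\frac{2\sqrt t}{\sqrt\pi}\,\#\VD
-4\sqrt t\sum_{p\in\PD}\alpha(p)\,H\Big(\frac{\ell(p)}{2\sqrt t}\Big).
\end{align*}
The integrable majorant in the proof of Lemma~\ref{lem:conv} justifies the termwise
integration and shows that the last series converges absolutely.
\end{proof}

\begin{rem}\label{rem:undirected}
The reversal $(c_1,\dots,c_n)\mapsto(\bar c_n,\dots,\bar c_1)$ is an involution
$p\mapsto\bar p$ of $\PD$. It preserves $\ell$, and it preserves $\alpha$ because
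$\beta(b,c)=\beta(\bar c,\bar b)$. The last term of \eqref{eq:main} therefore equals
\[
8\sqrt t\sum_{\{p,\bar p\}}\frac{\#\{p,\bar p\}}2\,
\alpha(p)\,H\Big(\frac{\ell(p)}{2\sqrt t}\Big),
\]
where the sum runs over the undirected paths $\{p,\bar p\}$ with both ends in $\VD$.
This is the form stated in \cite[Theorem~A]{BM}, with the weight $\frac12$ for
$p=\bar p$ made explicit.
\end{rem}

\begin{exa}[Interval]\label{exa:interval}
Let $\G=[0,L]$ and $\VD=\{0\}$. For each $n\ge1$ there is exactly one path in $\PD$ of
length $2nL$. Its coefficient is $(-1)^{n-1}$, and there are no other paths in $\PD$.
Hence
\[
\mathcal Q_t([0,L];\{0\})=L-\frac{2\sqrt t}{\sqrt\pi}
+4\sqrt t\sum_{n\ge1}(-1)^{n-1}H\Big(\frac{nL}{\sqrt t}\Big).
\]
Each of these paths is its own reversal. The alternating sum is positive, since $H$ is
positive and strictly decreasing. So the weight $\frac12$ in
Remark~\ref{rem:undirected} cannot be omitted.
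\end{exa}

\begin{rem}
Dirichlet vertices of any degree can be admitted by putting
$\beta(b,c)=-\delta_{b,\bar c}$ at such vertices. Then \eqref{eq:sum} is unchanged, and
the second case of \eqref{eq:diff} becomes $\deg(v)E(x)-2I_v(x)$. The same proof gives
\eqref{eq:main} with $\sum_{v\in\VD}\deg(v)$ in place of $\#\VD$.
\end{rem}

\section{Small-time asymptotics}\label{sec:small}

As in \cite{BM}, the asymptotics follow by counting paths.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N=\#\mathsf B$ and $0<t\le1$. At most $N^n$ paths have $n$ bonds, and each has
length at least $n\ell_{\min}$. Since $|\alpha|\le1$ and
$0<H(y)\le\pi^{-1/2}\e^{-y^2}$, the last term of \eqref{eq:main} is bounded in modulus
by
\[
\frac{4\sqrt t}{\sqrt\pi}\sum_{n\ge1}N^n\e^{-n^2\ell_{\min}^2/4t}
\le\frac{4\sqrt t}{\sqrt\pi}\,\e^{-\ell_{\min}^2/4t}
\sum_{n\ge1}N^n\e^{-(n^2-1)\ell_{\min}^2/4}.
\]
The series on the right converges and does not depend on $t$.
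\end{proof}

\end{document}
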